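\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}^1}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\lb}{\mbox{\bf [}}
\newcommand{\rb}{\mbox{\bf ]}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title{{\bf ISOTROPY AND THE LEAVES OF $\E(M)$-DIRAC STRUCTURES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We give a short proof of the theorem of Iglesias and Marrero that a
$\E(M)$-Dirac structure induces a precontact structure or a locally conformal
presymplectic structure on each leaf of its characteristic foliation. The
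alternative between the two cases needs no integrability: isotropy produces a
smooth function $a$ on the leaf with $a(1-a)=0$, and the cases are $a=1$ and
$a=0$. One bracket then gives the structure equations in each case. We also
recover the description of the leaves of the associated Dirac structure on
$M\times\R$.}
\end{abstract}

\section{Introduction}

Dirac structures provide a common setting for Poisson and presymplectic
geometry, and a basic result of Courant \cite{Co} says that a manifold with a
Dirac structure is foliated by presymplectic leaves. For Jacobi manifolds the
picture is richer, since two kinds of leaves occur, contact and locally
conformal symplectic (see \cite{GL,Ki}).

Both theories are contained in Wade's theory of Dirac structures in the vector
bundle $\E(M)=(TM\times\R)\oplus(T^*M\times\R)$ \cite{Wa}. Such a structure
$L$ is a Lie algebroid, so it has a characteristic foliation. The main theorem
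of Iglesias and Marrero \cite[Theorem 4.2]{IM} states that $L$ induces a
$\E(F)$-Dirac structure $L_F$ on every leaf $F$, and that $L_F$ comes from a
precontact structure or from a locally conformal presymplectic (l.c.p.)
structure. The case which occurs can be read at any one point of $F$: it
depends on whether a certain 1-cocycle $\phi$ of $L$ vanishes on the kernel of
the anchor. This theorem is used in the prequantization of Dirac manifolds
\cite[Section 4.1]{WZ}. Vitagliano extended it to arbitrary line bundles, in
the language of Atiyah algebroids (see \cite[Section 5]{Vi} and also
\cite[Section 7]{ST}).

The central difficulty is to show that the two cases cannot meet on the same
leaf. In \cite{IM} this is obtained from a theorem on 1-cocycles of arbitrary
Lie algebroids, proved by constructing a second Lie algebroid over
$M\times\R$ and comparing the two singular foliations. That step can be
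shortened with the standard theory of transitive Lie algebroids \cite{Mk}: one
restricts the algebroid to $F$, chooses a connection, and checks that $\phi$
is parallel on the kernel of the anchor. Both arguments depend on the bracket
and on the cocycle condition. The rest of the proof in \cite{IM} uses an
integrability 3-tensor, a result on structures induced on submanifolds, and
the integrability criteria of \cite{Wa} for the two models.

The purpose of this note is to show that none of these tools is needed. After
passing to $L_F$, the kernel of the anchor is a line bundle. It has a
canonical generator $k$ whose two scalar components are $a$ and $1-a$, and the
isotropy of $k$ is the equation
$$a(1-a)=0.$$
Since $F$ is connected, $a$ is constant, and this is the whole proof of the
alternative. Moreover, the 1-form component of $k$ is the precontact form if
$a=1$ and the closed 1-form of the l.c.p. structure if $a=0$. In each case a
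single bracket finishes the proof. We have not found this argument in the
literature. The restriction to $F$ is Courant's construction \cite{Co}, as
adapted in \cite{IM}, and we write the bracket in Dorfman's form \cite{Do}.
The bracket with $k$ in the precontact case is a counterpart of the
contracting homotopy used in \cite[Proposition 3.3]{Vi}. For the relation with
known facts about parity, see Remark \ref{parity}.

The contents are arranged as follows. Section 2 fixes the notation and
describes the two models. In Section 3 we state and prove the theorem (see
Theorem \ref{main}), using only the definitions of Section 2, and we discuss
some examples. In Section 4 we deduce the relation between the leaves of $L$
and those of the associated Dirac structure on $M\times\R$ (see Corollary
\ref{cor}). The theorems of \cite{IM} on arbitrary Lie algebroids are neither
used nor reproved.

\section{$\E(M)$-Dirac structures}

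Throughout, $M$ is a connected smooth manifold of dimension $m$. A section of
$\E(M)$ is written $e=(X,f)+(\alpha,g)$, where $X$ is a vector field, $\alpha$
is a 1-form and $f,g$ are functions. We put $\rho(e)=X$ and $\phi(e)=f$.

\subsection{Definition and characteristic foliation}

For sections $e_i=(X_i,f_i)+(\alpha_i,g_i)$, $i\in\{1,2\}$, the symmetric
pairing and Wade's bracket are
$$\langle e_1,e_2\rangle_+=\tfrac12\big(\alpha_1(X_2)+\alpha_2(X_1)
+f_2g_1+f_1g_2\big)$$
and
\begin{equation}\label{wade}
\begin{split}
\lb e_1,e_2\rb={}&\big([X_1,X_2],\,X_1(f_2)-X_2(f_1)\big)\\
&+\Big(\Lie_{X_1}\alpha_2-\Lie_{X_2}\alpha_1
+\tfrac12d(i_{X_2}\alpha_1-i_{X_1}\alpha_2)+f_1\alpha_2-f_2\alpha_1\\
&\qquad+\tfrac12(g_2df_1-g_1df_2-f_1dg_2+f_2dg_1),\\
&\qquad X_1(g_2)-X_2(g_1)
+\tfrac12(i_{X_2}\alpha_1-i_{X_1}\alpha_2-f_2g_1+f_1g_2)\Big).
\end{split}
\end{equation}
The pairing has signature $(m+1,m+1)$. Thus, an isotropic sub-bundle is
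maximally isotropic exactly when its rank is $m+1$, and in that case it equals
its own orthogonal.

\begin{definition}{\rm \cite{Wa}}
A $\E(M)$-Dirac structure is a maximally isotropic sub-bundle $L$ of $\E(M)$
such that $\lb\Gamma(L),\Gamma(L)\rb\subseteq\Gamma(L)$.
\end{definition}

We will only take brackets of sections for which
$h=\langle e_1,e_2\rangle_+$ is zero. We may therefore add $(0,0)+(dh,h)$ to
the right-hand side of (\ref{wade}). Using
$\Lie_{X_2}=i_{X_2}d+di_{X_2}$, we get
\begin{equation}\label{bracket}
\begin{split}
\lb e_1,e_2\rb={}&\big([X_1,X_2],\,X_1(f_2)-X_2(f_1)\big)\\
&+\big(\Lie_{X_1}\alpha_2-i_{X_2}d\alpha_1+f_1\alpha_2-f_2\alpha_1
+g_2df_1+f_2dg_1,\\
&\qquad X_1(g_2)-X_2(g_1)+\alpha_1(X_2)+f_1g_2\big).
\end{split}
\end{equation}

The {\em characteristic foliation} of a $\E(M)$-Dirac structure $L$ is the
singular foliation tangent to $\rho(L)$ (see \cite{Su,Wa}). All that we need
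to know about a leaf $F$ is that it is a connected immersed submanifold of $M$
with
\begin{equation}\label{leaf}
T_xF=\rho(L_x),\quad\mbox{for all }x\in F.
\end{equation}

\subsection{Precontact and l.c.p. structures}

The following two models are taken from \cite{Wa}. Both have rank $m+1$.

{\bf 1.- Precontact structures}

A {\em precontact structure} is an arbitrary 1-form $\eta$. The associated
sub-bundle $L_\eta$ consists of the sections
$$(X,f)+(i_Xd\eta+f\eta,\,-\eta(X)),$$
with $X$ and $f$ arbitrary.

{\bf 2.- Locally conformal presymplectic structures}

A 2-form $\Omega$ and a 1-form $\omega$ determine the sub-bundle
$L_{(\Omega,\omega)}$ which consists of the sections
$$(X,-\omega(X))+(i_X\Omega+g\,\omega,\,g),$$
with $X$ and $g$ arbitrary. The pair $(\Omega,\omega)$ is a {\em l.c.p.
structure} if $d\omega=0$ and $d\Omega=\omega\wedge\Omega$.

\section{The kernel of the anchor and the induced structure on the leaves}

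Let $L$ be a $\E(M)$-Dirac structure and $F$ be a leaf of dimension $n$. By
(\ref{leaf}), there is a vector bundle morphism
$$r:L_{|F}\to\E(F),\qquad
(u,\lambda)+(\alpha,\mu)\mapsto(u,\lambda)+(\alpha_{|T_xF},\mu),$$
where $x\in F$ is the base point. We denote its image by $L_F$. This is the
induced structure of \cite{IM}, which is written there as the quotient of
$L_{|F}$ by $\ker r$.

\begin{theorem}\label{main}{\rm \cite[Theorem 4.2]{IM}}
For every leaf $F$ of a $\E(M)$-Dirac structure $L$, the set $L_F$ is a
$\E(F)$-Dirac structure. Moreover, if $x_0$ is any point of $F$, then:
\begin{itemize}
\item[{\it i)}] If $\phi$ does not vanish on $\ker(\rho_{|L_{x_0}})$, there is
a precontact structure $\eta_F$ on $F$ with $L_F=L_{\eta_F}$.
\item[{\it ii)}] If $\phi$ vanishes on $\ker(\rho_{|L_{x_0}})$, there is a
l.c.p. structure $(\Omega_F,\omega_F)$ on $F$ with
$L_F=L_{(\Omega_F,\omega_F)}$.
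\end{itemize}
\end{theorem}

Accordingly, $F$ is called a {\em precontact leaf} or a {\em l.c.p. leaf}. The
proof rests on two lemmas.

\begin{lemma}\label{restriction}
$L_F$ is a $\E(F)$-Dirac structure and $\rho(L_F)=TF$.
\end{lemma}
{\em Proof:} The map $r$ preserves $\rho$, $\phi$ and the pairing, so $L_F$ is
isotropic and $\rho(L_F)=TF$. If $\alpha\in T^*_xM$ annihilates $T_xF$, then
$(0,0)+(\alpha,0)$ is orthogonal to $L_x$ by (\ref{leaf}), and hence belongs
to $L_x$. These elements make up the kernel of $r$ at $x$, which thus has
dimension $m-n$. Consequently, $L_F$ is a sub-bundle of rank $n+1$, and it is
maximally isotropic.

Near any point of $F$, a section of $L_F$ has the form $r(e_{|F})$ with
$e\in\Gamma(L)$: lift it to $L_{|F}$ and extend the lift from a small embedded
piece of $F$. For $e\in\Gamma(L)$ the vector field $\rho(e)$ is tangent to
$F$, and for such vector fields every operation in (\ref{bracket}) commutes
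with pull-back to $F$. Therefore,
$$\lb r(e_1{}_{|F}),r(e_2{}_{|F})\rb=r\big(\lb e_1,e_2\rb_{|F}\big)
\in\Gamma(L_F),\quad\mbox{for }e_1,e_2\in\Gamma(L),$$
and $\Gamma(L_F)$ is closed under the bracket.\QED

\begin{lemma}\label{kernel}
Let $F$ be a connected manifold and $D$ be a maximally isotropic sub-bundle of
$\E(F)$ with $\rho(D)=TF$. Then:
\begin{itemize}
\item[{\it i)}] An element of $D$ of the form $(0,0)+(\alpha,0)$ is zero.
\item[{\it ii)}] There is a 1-form $\theta$ on $F$ such that
$K=\ker(\rho_{|D})$ is generated by $k=(0,1)+(\theta,0)$ or by
$k=(0,0)+(\theta,1)$.
\end{itemize}
\end{lemma}
{\em Proof:} {\it i)} By isotropy, $\alpha$ annihilates $\rho(D_x)=T_xF$.

{\it ii)} Since $D$ has rank $\dim F+1$, $K$ is a line bundle. Pairing an
element $(0,\lambda)+(\alpha,\mu)$ of $K$ with itself gives $\lambda\mu=0$. If
also $\lambda+\mu=0$, then $\lambda=\mu=0$ and the element is zero by {\it i)}.
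So the linear function $\lambda+\mu$ trivializes $K$, that is, $K$ is
generated by a smooth section
$$k=(0,a)+(\theta,1-a).$$
Now, $a(1-a)=\langle k,k\rangle_+=0$ and $F$ is connected. Hence $a\equiv1$ or
$a\equiv0$.\QED

{\em Proof of Theorem \ref{main}:} The first assertion is Lemma
\ref{restriction}. Let $k$ be the generator of $K$ given by Lemma \ref{kernel}
for $D=L_F$. The map $r$ sends $\ker(\rho_{|L_{x_0}})$ onto $K_{x_0}$ and
preserves $\phi$. Thus, $\phi(k)=1$ in case {\it i)} and $\phi(k)=0$ in case
{\it ii)}.

{\it i)} Write $k=(0,1)+(\eta,0)$ and let $e=(X,f)+(\alpha,g)$ be a section of
$L_F$. From $\langle k,e\rangle_+=0$ we have $g=-\eta(X)$, and then
(\ref{bracket}) gives
$$\lb k,e\rb=(0,0)+(\alpha-i_Xd\eta-f\eta,\,0).$$
This is a section of $L_F$, so it is zero by Lemma \ref{kernel} {\it i)}.
Hence $L_F\subseteq L_\eta$. The ranks are equal, so $L_F=L_\eta$.

{\it ii)} Write $k=(0,0)+(\omega,1)$. The elements of $L_F$ whose last
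component is zero form a complement of $K$, which $\rho$ maps isomorphically
onto $TF$. Let $s_X=(X,f_X)+(\beta_X,0)$ be the lift of a vector field $X$ to
this complement. The equations $\langle s_X,k\rangle_+=0$ and
$\langle s_X,s_X\rangle_+=0$ read $f_X=-\omega(X)$ and $\beta_X(X)=0$. Thus,
for a 2-form $\Omega$ on $F$,
$$s_X=(X,-\omega(X))+(i_X\Omega,0).$$
The sections of $L_F$ are the sums $s_X+gk$, so $L_F=L_{(\Omega,\omega)}$.

Next, (\ref{bracket}) and the identity
$\Lie_Xi_Y\Omega-i_Ydi_X\Omega=i_{[X,Y]}\Omega+i_Yi_Xd\Omega$ give
\begin{equation*}
\begin{split}
\lb s_X,s_Y\rb={}&\big([X,Y],\,Y(\omega(X))-X(\omega(Y))\big)\\
&+\big(i_{[X,Y]}\Omega+i_Yi_Xd\Omega-\omega(X)i_Y\Omega+\omega(Y)i_X\Omega,\
\Omega(X,Y)\big).
\end{split}
\end{equation*}
Since $i_Yi_X(\omega\wedge\Omega)=\omega(X)i_Y\Omega-\omega(Y)i_X\Omega
+\Omega(X,Y)\omega$, it follows that
\begin{multline*}
\lb s_X,s_Y\rb-s_{[X,Y]}-\Omega(X,Y)k\\
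=\big(0,-d\omega(X,Y)\big)+\big(i_Yi_X(d\Omega-\omega\wedge\Omega),0\big).
\end{multline*}
This section of $L_F$ lies both in $K$ and in its complement, so it is zero.
As $X$ and $Y$ are arbitrary, $d\omega=0$ and
$d\Omega=\omega\wedge\Omega$.\QED

\begin{remark}\label{parity}
{\rm The bracket plays no part in Lemma \ref{kernel} or in the first paragraph
of the proof of Lemma \ref{restriction}. So, for any maximally isotropic
sub-bundle $L$, integrable or not, and any connected submanifold $F$ satisfying
(\ref{leaf}), $\phi$ vanishes on $\ker(\rho_{|L_x})$ for all $x\in F$ or for
none.

The two values of $a$ correspond to the two isotropic lines of the form
$\lambda\mu$ on $\R^2$. This is the simplest instance of the classical
division of maximally isotropic subspaces into two families \cite{Ch}. A
related fact is that precontact leaves and l.c.p. leaves have dimensions of
opposite parity. Vitagliano derives it from a local structure theorem, after
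the two kinds of leaves have been described \cite[Corollary 6.4 and Remark
6.5]{Vi}.}
\end{remark}

\begin{examples}
{\rm To find the type of a leaf it is enough to exhibit $k$ at one point. We
do this for two of the examples treated in \cite{IM}.

{\bf 1.- Dirac structures}

A Dirac structure on $M$ gives the $\E(M)$-Dirac structure with sections
$(X,0)+(\alpha,g)$, where $X+\alpha$ is a section of the Dirac structure and
$g$ is arbitrary. On every leaf $k=(0,0)+(0,1)$. Thus, $\omega_F=0$ and
$d\Omega_F=0$, which is Courant's theorem.

{\bf 2.- Jacobi structures}

For a Jacobi structure $(\Lambda,E)$, the sections of $L$ are
$(\#_\Lambda(\alpha)+gE,-\alpha(E))+(\alpha,g)$, where
$\#_\Lambda(\alpha)=\Lambda(\alpha,\cdot)$. If $E(x)=\#_\Lambda(\beta)$ for
some $\beta\in T_x^*M$, then $(0,0)+(-\beta,1)\in L_x$ and the leaf through
$x$ is l.c.p. Otherwise there is $\beta\in T^*_xM$ with $\#_\Lambda(\beta)=0$
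and $\beta(E(x))=-1$. Then $(0,1)+(\beta,0)\in L_x$ and the leaf is
precontact.}
\end{examples}

\section{The leaves of the associated Dirac structure on $M\times\R$}

In \cite[Section 5]{IM}, a $\E(M)$-Dirac structure $L$ is associated with the
Dirac structure $\tilde L$ on $M\times\R$ whose fibers are
$$\tilde L_{(x,t)}=\{(u+\lambda\partial_t)+e^t(\alpha+\mu\,dt)\ :\
(u,\lambda)+(\alpha,\mu)\in L_x\}.$$
The presymplectic form of a leaf $\tilde F$ of $\tilde L$ is defined by
\begin{equation}\label{form}
\Omega_{\tilde F}(u_1+\lambda_1\partial_t,u_2+\lambda_2\partial_t)
=e^t\big(\alpha_1(u_2)+\mu_1\lambda_2\big),
\end{equation}
for $(u_i,\lambda_i)+(\alpha_i,\mu_i)\in L_x$. Theorem \ref{main} determines
these leaves without any further study of Lie algebroids.

\begin{corollary}\label{cor}{\rm \cite[Theorem 5.3]{IM}}
Denote by $F$ the leaf of $L$ through $x_0$, by $\tilde F$ the leaf of
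$\tilde L$ through $(x_0,t_0)$, and by $\pi$ the restriction to $\tilde F$ of
the projection $M\times\R\to M$.
\begin{itemize}
\item[{\it i)}] For a precontact leaf, $\tilde F=F\times\R$ and
$\Omega_{\tilde F}=e^t(\pi^*d\eta_F+dt\wedge\pi^*\eta_F)$.
\item[{\it ii)}] For a l.c.p. leaf, $\pi:\tilde F\to F$ is the Galois covering
associated with $\omega_F$, and on $\tilde F$ we have $\pi^*\omega_F=-dt$ and
$\Omega_{\tilde F}=e^t\pi^*\Omega_F$.
\end{itemize}
\end{corollary}
{\em Proof:} By Theorem \ref{main}, the characteristic distribution of
$\tilde L$ along $F\times\R$ is $T(F\times\R)$ in case {\it i)} and the kernel
of $dt+\omega_F$ in case {\it ii)}. In the second case, $dt+\omega_F$ is a flat
connection on the principal $\R$-bundle $F\times\R\to F$. Its horizontal
leaves are locally the graphs of primitives of $-\omega_F$, and each is a
Galois covering of $F$ whose group is the group of periods of $\omega_F$.

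Letting $F$ vary, we have partitioned $M\times\R$ into connected integral
manifolds of the characteristic distribution. Each of them is open in the leaf
which contains it, and leaves are connected. Hence these integral manifolds are
the leaves of $\tilde L$.

Finally, we substitute the two models of Section 2 in (\ref{form}). The
expression $\alpha_1(u_2)+\mu_1\lambda_2$ equals
$d\eta_F(u_1,u_2)+\lambda_1\eta_F(u_2)-\lambda_2\eta_F(u_1)$ in case {\it i)}
and $\Omega_F(u_1,u_2)$ in case {\it ii)}.\QED

\end{document}
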